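# A short proof of Borodin's central limit theorem for submatrices of evolving Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin proved that traces of powers of principal submatrices of a time-dependent Wigner matrix are jointly asymptotically Gaussian, with a logarithmic covariance kernel. We give a short, self-contained proof of the full theorem, including convergence of all moments, in both symmetry classes. We treat $\det(I-uW+u^2\,\mathbb EW^2)$ as a formal power series. After normalization, its mixed moments converge to those of the exponential of a Gaussian series. This one computation gives both Gaussianity and the covariance. No walks or trees are enumerated, and neither the semicircle law nor Hermite asymptotics is used.

## 1. Introduction

### 1.1. The theorem

Let $X(t)=(X_{ij}(t))_{i,j\ge1}$, $t\in\mathbb R$, be real symmetric ($\beta=1$) or Hermitian ($\beta=2$). Assume that the processes $X_{ij}(\cdot)$, $i\le j$, are independent and centered, and that $\sup_{i,j,t}\mathbb E|X_{ij}(t)|^k<\infty$ for every $k$. Assume that there is a real function $c$ with $c(t,t)=1$ such that, for $i\ne j$,

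$$
\begin{gathered}
\mathbb E X_{ii}(s)X_{ii}(t)=\tfrac2\beta c(s,t),\qquad
\mathbb E X_{ij}(s)\overline{X_{ij}(t)}=c(s,t),\\
\mathbb E|X_{ij}(s)|^2|X_{ij}(t)|^2=1+\tfrac2\beta c(s,t)^2 .
\end{gathered}\tag{1}
$$

If $\beta=2$, assume also that $\mathbb EX_{ij}(s)X_{ij}(t)=0$ for $i\neq j$. These are the hypotheses of [B2], except that we need neither identical distributions nor $c\ge0$. Write $X_B$ for the principal submatrix indexed by $B$.

**Theorem 1** (Borodin [B2, Theorem 2″]). *Fix integers $k_1,\dots,k_m\ge1$ and times $t_1,\dots,t_m$. Let $B_1,\dots,B_m\subset\mathbb N$ depend on $L\to\infty$, with $|B_p|/L\to b_p>0$ and $|B_p\cap B_q|/L\to b_{pq}$. Then*

$$
\Bigl(L^{-k_p/2}\bigl(\operatorname{Tr}X_{B_p}(t_p)^{k_p}-\mathbb E\operatorname{Tr}X_{B_p}(t_p)^{k_p}\bigr)\Bigr)_{p=1}^m
$$

*converges, in distribution and with all moments, to a centered Gaussian vector $(\xi_p)$ with*

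$$
\mathbb E\xi_p\xi_q=\frac{2}{\beta\pi}\iint\frac1{2\pi}\ln\left|\frac{c(t_p,t_q)b_{pq}-zw}{c(t_p,t_q)b_{pq}-z\bar w}\right|\,d\bigl(x(z)^{k_p}\bigr)\,d\bigl(x(w)^{k_q}\bigr).\tag{2}
$$

*Here $x(z)=2\operatorname{Re}z$, and $z,w$ run counterclockwise over the upper semicircles $|z|^2=b_p$ and $|w|^2=b_q$.*

This is the most general form of the main result of [B2]. The forms for nested submatrices and for the height function (Theorems 2′ and 2 there) are deduced in §4.4.

### 1.2. Earlier proofs

**Closed walks.** Borodin [B1, B2] expands traces in closed walks and uses the theory of words and sentences of [AGZ, §2.1.7]. Gaussianity comes from Lemma 2.1.34 of that book. The covariance comes from enumerating three families of glued trees and unicyclic graphs, followed by a Catalan convolution identity and contour integration. Raposo's recent extension [R] follows the same route.

**Non-backtracking walks.** Chebyshev polynomials diagonalize the covariance [J, SS]. Kargin [K] and Sodin [S] explain this through non-backtracking walks, and Kargin treats overlapping submatrices at a fixed time. The underlying identity is exact for entries of modulus one. General entries need a further argument.

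**Analytic methods.** Li, Reed and Soshnikov [LRS] treat submatrices at a fixed time, for smooth test functions.

**Determinants.** Characteristic polynomials outside the spectrum were shown to converge to exponentials of Gaussian series by Bordenave, Chafaï and García-Zelada [BCG] for i.i.d. matrices, and by François and García-Zelada [FG] for the elliptic Ginibre ensemble.

The closest work to ours is that of Koehler and Leung [KL]. For one Wigner matrix they expand the characteristic polynomial in cycles and resum over matchings. The matching sums are Hermite polynomials, whose ratios they analyze using the location of the zeros, a Riccati equation and normal families. They obtain a functional limit theorem, and from it the one-matrix central limit theorem. Their result needs only four moments and covers analytic test functions and $\alpha$-determinants, which we do not attempt. It does not give Theorem 1, which concerns all joint moments of several submatrices at several times.

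### 1.3. What is new

We prove a central limit theorem for the coefficients of $\log\det(I-uW+u^2\mathbb EW^2)$, for correlated matrices with arbitrary variance profiles (Theorem 2). The proof starts from a resummation over matchings as in [KL]. Two observations then make it short.

1. **The term $u^2\mathbb EW^2$ makes the ratios of matching sums tend to $1$.** The matching sums never have to be evaluated. This holds for every variance profile, so a submatrix is just a matrix with some entries set to zero.
2. **All mixed moments of the normalized determinants can be computed at once.** A permutation uses each vertex only once, so the surviving terms are simply pairs of identical cycles. Working with formal series, we then take logarithms without any tail, tightness or zero-freeness estimate.

The only outside facts used are Hölder's inequality, the Gaussian moment generating function, the method of moments for a Gaussian limit, and the Fourier series of $\ln|1-\kappa e^{i\theta}|$. The same argument covers overlapping Wishart matrices (§5).

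Several ingredients have older sources. The form of the determinant is suggested by the Ihara–Bass formula [Ba]; for scalar $\mathbb EW^2$ it is the Joukowski change of variable used in [FG, KL]. The link between expected determinants and matchings is due to Godsil and Gutman [GG], and (6) below is the usual matching recursion [HL]. Log-normal limits for sums over cycle configurations appear already in [ALR].

## 2. A central limit theorem for a determinant

All power series are formal, and $[u^r]$ extracts a coefficient. Expectations, limits and $O(\cdot)$ bounds are taken coefficient by coefficient, with constants that may depend on the coefficient. Random series *converge in moments* if all joint moments of their coefficients converge.

Let $V$ be a set of size $O(L)$, and let $W_1,\dots,W_m$ be random Hermitian matrices indexed by $V$. Assume:

**(H)** The vectors $(W_1(i,j),\dots,W_m(i,j))$, $i\le j$, are independent and centered. For each $k$, $\mathbb E|W_p(i,j)|^k=O(L^{-k/2})$ uniformly in $p,i,j$.

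A *cycle* $\gamma$ is an unoriented graph with vertices in $V$ that is a loop, a single edge, or a simple polygon. Its *length* $|\gamma|$ is its number of vertices. A loop counts as an edge. For one of our matrices $W$, put $v_{ij}=\mathbb E|W_{ij}|^2$ and define the real weight

$$
\omega(\gamma)=
\begin{cases}
W_{ii}, & \gamma\text{ the loop at }i,\\
|W_{ij}|^2-v_{ij}, & \gamma\text{ the edge }ij,\ i\neq j,\\
2\operatorname{Re}\,(W_{i_1i_2}W_{i_2i_3}\cdots W_{i_ri_1}), & \gamma\text{ the polygon }i_1\dots i_r,\ r\ge3.
\end{cases}
$$

The weights have the following property.

**(Z)** Averaging $\omega(\gamma)$ over the entry on any one edge of $\gamma$, with the other entries fixed, gives zero.

A subscript $p$ indicates an object built from $W_p$.

**Theorem 2.** *Assume (H), and assume that the limits*

$$
\sigma_r(p,q)=\lim_{L\to\infty}\sum_{|\gamma|=r}\mathbb E\,\omega_p(\gamma)\omega_q(\gamma)\tag{3}
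$$

*exist for all $r,p,q$. Put*

$$
\Lambda_p(u)=-\log\det\bigl(I-uW_p+u^2\,\mathbb EW_p^2\bigr).
$$

*Then $(\Lambda_p-\mathbb E\Lambda_p)_{p\le m}$ converges in moments to $(G_p)_{p\le m}$. Here $G_p(u)=\sum_{r\ge1}g_{p,r}u^r$, and the $g_{p,r}$ are centered jointly Gaussian variables with $\mathbb Eg_{p,r}g_{q,r'}=\mathbf 1_{r=r'}\,\sigma_r(p,q)$.*

Such Gaussian variables exist because each matrix $\sigma_r$ is a limit of sums of covariance matrices.

## 3. Proof of Theorem 2

In Steps 1 and 2 we fix one matrix $W$. By (H), $v_{ij}=O(1/L)$, and $\mathbb EW^2$ is diagonal with entries $\Delta_i=\sum_{j\in V}v_{ij}=O(1)$.

### Step 1. Expand the determinant

Expand $D(u)=\det(I-uW+u^2\mathbb EW^2)$ over permutations, and group together permutations that differ only in the orientations of their cycles. Signs included, the factors are:

- $(1+u^2\Delta_i)-u\,\omega(\gamma)$ for a fixed point $i$;
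- $-u^2v_{ij}-u^2\omega(\gamma)$ for a transposition $(ij)$;
- $-u^{|\gamma|}\omega(\gamma)$ for a longer cycle, summed over its two orientations.

Multiply out and collect terms according to their random factors. These factors are indexed by a set $\Gamma$ of vertex-disjoint cycles. If $\Gamma$ covers the vertex set $T=V(\Gamma)$, the deterministic factors add up to

$$
h_T=\sum_{M}\ \prod_{ij\in M}(-u^2v_{ij})\prod_{\substack{i\in V\setminus T\\ i\text{ unmatched}}}(1+u^2\Delta_i),
$$

where $M$ runs over all partial matchings of $V\setminus T$. The constant term of $h_\varnothing$ is $1$, so we may put $\rho_T=h_T/h_\varnothing$. We obtain the exact identity

$$
F(u):=\frac{D(u)}{h_\varnothing(u)}=\sum_\Gamma\rho_{V(\Gamma)}(u)\prod_{\gamma\in\Gamma}\bigl(-u^{|\gamma|}\omega(\gamma)\bigr).\tag{4}
$$

### Step 2. The deterministic factors tend to 1

We claim that, uniformly over sets $T$ of any fixed size,

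$$
\rho_T=1+O(1/L).\tag{5}
$$

Let $i\notin T$. In a matching of $V\setminus T$, the vertex $i$ is either unmatched or matched to some $j$. Hence

$$
\rho_T-\rho_{T\cup\{i\}}=u^2\Bigl(\sum_{j\in V}v_{ij}\,\rho_{T\cup\{i\}}-\sum_{j\notin T\cup\{i\}}v_{ij}\,\rho_{T\cup\{i,j\}}\Bigr).\tag{6}
$$

We use induction on the degree $d$, for all sizes of $T$ at once. Suppose (5) holds in degrees less than $d$. The coefficient of $u^d$ on the right of (6) involves only such degrees of the $\rho$'s. Since $\sum_jv_{ij}=O(1)$, replacing each $\rho$ by $1$ changes that coefficient by $O(1/L)$. What remains is $u^2\sum_{j\in T\cup\{i\}}v_{ij}=O(1/L)$.

Thus adding one vertex to $T$ changes $[u^d]\rho_T$ by $O(1/L)$. Since $\rho_\varnothing=1$, this proves (5) in degree $d$.

### Step 3. Compute all mixed moments

Put $K_{pq}(u,u')=\sum_r\sigma_r(p,q)(uu')^r=\mathbb E\,G_p(u)G_q(u')$. We claim that

$$
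\mathbb E\prod_{p=1}^mF_p(u_p)\longrightarrow\exp\sum_{p<q}K_{pq}(u_p,u_q).\tag{7}
$$

Insert (4) and fix a monomial in $u_1,\dots,u_m$. Its coefficient is a sum over tuples $(\Gamma_1,\dots,\Gamma_m)$ whose total length $N=\sum_p|V(\Gamma_p)|$ is bounded. Each term is $O(L^{-N/2})$, by (5) and Hölder's inequality. There are $O(L^n)$ tuples that cover exactly $n$ distinct vertices.

By (Z), a term vanishes unless every edge it uses occurs in at least two of the $\Gamma_p$. Keep only those tuples. Every vertex they use then also occurs at least twice, so $n\le N/2$. Therefore, at a cost $O(L^{-1/2})$, we may discard the tuples with $n<N/2$ and replace every $\rho$ by $1$.

In a remaining tuple, every vertex used lies on exactly two cycles, say $\gamma\in\Gamma_p$ and $\gamma'\in\Gamma_q$ with $p\ne q$. An edge of $\gamma$ at this vertex must occur in a second cycle, which can only be $\gamma'$. The same holds with the roles exchanged. So $\gamma$ and $\gamma'$ have the same edges at every common vertex. As both are connected, $\gamma=\gamma'$.

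The remaining tuples are therefore in bijection with sets of triples $\tau=(\gamma,p,q)$, $p<q$, whose cycles are vertex-disjoint. The signs cancel in pairs, and the expectation factors by independence. Setting

$$
f(\tau)=(u_pu_q)^{|\gamma|}\,\mathbb E\,\omega_p(\gamma)\omega_q(\gamma),
$$

we get

$$
\mathbb E\prod_pF_p(u_p)=\sum_{\ell\ge0}\frac1{\ell!}\sum_{\substack{\tau_1,\dots,\tau_\ell\\ \text{disjoint}}}f(\tau_1)\cdots f(\tau_\ell)+O(L^{-1/2}).
$$

Dropping the disjointness condition costs $O(1/L)$. Indeed, a term whose $\ell$ cycles have total length $R$ is $O(L^{-R})$, and only $O(L^{R-1})$ such terms have a repeated vertex. The unrestricted sum equals $\exp\sum_\tau f(\tau)$, so (3) gives (7).

### Step 4. Take logarithms

Let

$$
\Phi_p(u)=\exp\bigl(-G_p(u)-\tfrac12K_{pp}(u,u)\bigr).
$$

For a centered Gaussian $Z$ we have $\mathbb Ee^Z=e^{\mathbb EZ^2/2}$. Hence the right side of (7) equals $\mathbb E\prod_p\Phi_p(u_p)$. This is valid for formal series because each coefficient involves only finitely many $g_{p,r}$.

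The hypotheses of Theorem 2 still hold if $W_1,\dots,W_m$ is replaced by any finite list of these matrices, with repetitions allowed. Applying (7) to all such lists and extracting coefficients shows that $(F_p)$ converges in moments to $(\Phi_p)$.

For a series with constant term $1$, each coefficient of its logarithm is a fixed polynomial in its coefficients. So, in moments and jointly in $p$,

$$
-\log F_p(u)\longrightarrow G_p(u)+\tfrac12K_{pp}(u,u).
$$

Finally, $-\log F_p$ differs from $\Lambda_p$ by the deterministic series $\log h_{p,\varnothing}$. Subtracting expectations proves Theorem 2. ∎

We never need the law of $\Phi_p$ to be determined by its moments. Convergence in distribution is inferred only for the final Gaussian limit.

## 4. Proof of Theorem 1

Let $V=\bigcup_pB_p$. Let $W_p$ equal $L^{-1/2}X(t_p)$ on $B_p\times B_p$ and zero elsewhere. Then (H) holds.

### 4.1. The limits (3)

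Write $c=c(t_p,t_q)$ and $n=|B_p\cap B_q|$. Only cycles inside $B_p\cap B_q$ contribute to (3), and (1) gives:

| length $r$ | number of cycles | $L^r\,\mathbb E\,\omega_p(\gamma)\omega_q(\gamma)$ |
|---|---|---|
| $1$ | $n$ | $(2/\beta)\,c$ |
| $2$ | $n(n-1)/2$ | $(2/\beta)\,c^2$ |
| $\ge3$ | $n(n-1)\cdots(n-r+1)/(2r)$ | $(4/\beta)\,c^r$ |

For the last row, write $\omega_p=\Pi_p+\overline{\Pi_p}$, where $\Pi_p$ is the product of the entries along one orientation of the polygon. If $\beta=1$, all four terms of $\omega_p\omega_q$ have mean $(c/L)^r$. If $\beta=2$, the two mixed terms have this mean and the other two have mean zero. Thus, for every $r\ge1$,

$$
\sigma_r(p,q)=\frac2\beta\,\frac{(c\,b_{pq})^r}{r}.\tag{8}
$$

### 4.2. From the determinant to traces

Define polynomials $P_r$ by

$$
-\log(1-ux+bu^2)=\sum_{r\ge1}P_r(x;b)\,\frac{u^r}{r}.
$$

If $x=\zeta+b/\zeta$, then $1-ux+bu^2=(1-u\zeta)(1-ub/\zeta)$, so $P_r(x;b)=\zeta^r+(b/\zeta)^r$. These are rescaled Chebyshev polynomials. The binomial theorem gives

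$$
x^k=a_{k,0}(b)+\sum_{r=1}^ka_{k,r}(b)P_r(x;b),\qquad a_{k,r}(b)=\binom{k}{(k-r)/2}b^{(k-r)/2},\tag{9}
$$

where $a_{k,r}=0$ unless $k-r$ is even and nonnegative.

The matrix $\mathbb EW_p^2$ equals $\delta_pI$ on $B_p$ and vanishes elsewhere, where $\delta_p=(|B_p|-1+2/\beta)/L\to b_p$. Taking traces over $B_p$, we therefore have $\operatorname{Tr}P_r(W_p;\delta_p)=r\,[u^r]\Lambda_p$. By (9),

$$
\operatorname{Tr}W_p^{k}-\mathbb E\operatorname{Tr}W_p^{k}=\sum_{r=1}^{k}r\,a_{k,r}(\delta_p)\,[u^r](\Lambda_p-\mathbb E\Lambda_p).
$$

By Theorem 2, the vector in Theorem 1 converges with all moments to the Gaussian vector $\xi_p=\sum_rr\,a_{k_p,r}(b_p)\,g_{p,r}$. By the method of moments, it also converges in distribution. By (8),

$$
\mathbb E\xi_p\xi_q=\frac2\beta\sum_{r\ge1}r\,(c\,b_{pq})^r\,a_{k_p,r}(b_p)\,a_{k_q,r}(b_q).\tag{10}
$$

### 4.3. The integral form of the covariance

Put $z=\sqrt{b_p}\,e^{i\theta}$ and $w=\sqrt{b_q}\,e^{i\varphi}$, with $\theta,\varphi\in(0,\pi)$, and let $\kappa=c\,b_{pq}/\sqrt{b_pb_q}$. We have $|c|\le1$ by Cauchy–Schwarz, and $b_{pq}\le\min(b_p,b_q)$. So $|\kappa|\le1$.

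The expansion $\ln|1-\kappa e^{i\alpha}|=-\sum_{r\ge1}\kappa^r\cos(r\alpha)/r$ gives

$$
\frac1{2\pi}\ln\left|\frac{c\,b_{pq}-zw}{c\,b_{pq}-z\bar w}\right|=\frac1\pi\sum_{r\ge1}\frac{\kappa^r}{r}\sin r\theta\,\sin r\varphi .\tag{11}
$$

This series converges in $L^2((0,\pi)^2)$, also when $|\kappa|=1$, so we may integrate it term by term.

On the semicircle, $x(z)=z+b_p/z$, so $P_r(x(z);b_p)=2b_p^{r/2}\cos r\theta$. By (9),

$$
\int_0^\pi\sin r\theta\ d\bigl(x(z)^k\bigr)=-\pi r\,b_p^{r/2}a_{k,r}(b_p),
$$

and likewise for $w$. The right side of (2) is therefore

$$
\frac2{\beta\pi}\cdot\frac1\pi\sum_{r\ge1}\frac{\kappa^r}{r}\,\pi^2r^2\,(b_pb_q)^{r/2}\,a_{k_p,r}(b_p)\,a_{k_q,r}(b_q),
$$

which equals (10). This proves Theorem 1. ∎

### 4.4. Nested submatrices and the height function

Taking $B_p=\{1,\dots,\lfloor Ly_p\rfloor\}$ gives $b_p=y_p$ and $b_{pq}=\min(y_p,y_q)$. This is Theorem 2′ of [B2].

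Let $H(x,y,t)$ be $\sqrt{\beta\pi/2}$ times the number of eigenvalues of $X_{\{1,\dots,\lfloor y\rfloor\}}(t)$ that are at least $x$. Let $W=L^{-1/2}X_{\{1,\dots,\lfloor Ly\rfloor\}}(t)$. Sum the identity

$$
\int_{\mathbb R}x^k(\mathbf 1_{x\le\lambda}-\mathbf 1_{x\le0})\,dx=\frac{\lambda^{k+1}}{k+1}
$$

over the eigenvalues $\lambda$ of $W$, and subtract the mean. This gives

$$
\int_{\mathbb R}x^k\,(H-\mathbb EH)(\sqrt L\,x,Ly,t)\,dx=\sqrt{\frac{\beta\pi}2}\ \frac{\operatorname{Tr}W^{k+1}-\mathbb E\operatorname{Tr}W^{k+1}}{k+1}.
$$

By Theorem 1, these variables converge jointly to centered Gaussians. The limiting covariance of those indexed by $(t,y,k)$ and $(t',y',k')$ is

$$
\iint x(z)^k\,x(w)^{k'}\,\frac1{2\pi}\ln\left|\frac{c(t,t')\min(|z|^2,|w|^2)-zw}{c(t,t')\min(|z|^2,|w|^2)-z\bar w}\right|dx(z)\,dx(w),
$$

taken over the upper semicircles $|z|^2=y$ and $|w|^2=y'$. This is the covariance of the corresponding moments of Borodin's three-dimensional Gaussian field. So Theorem 2 of [B2] follows as well.

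## 5. Two further consequences

Neither of these is needed above.

**Other second and fourth moments.** Replace the first and third right-hand sides in (1) by arbitrary functions $d(s,t)$ and $1+e(s,t)$. We still have $\delta_p\to b_p$, and only the first two rows of the table change. The central limit theorem holds with

$$
\sigma_1(p,q)=d(t_p,t_q)\,b_{pq},\qquad \sigma_2(p,q)=\tfrac12e(t_p,t_q)\,b_{pq}^2,
$$

and with (8) for $r\ge3$. This is a time-dependent form of the polynomial Wigner results of [K, R].

**Overlapping Wishart matrices** (compare [DP, K, KZ]). Assume (1). Let $R_p$ be sets of odd integers and $C_p$ sets of even integers, with $|R_p\cap R_q|/L\to\mu_{pq}$ and $|C_p\cap C_q|/L\to\nu_{pq}$ for all $p,q$. Put $\mu_p=|R_p|/L$ and $\nu_p=|C_p|/L$. Let $Y_p$ be the $R_p\times C_p$ block of $L^{-1/2}X(t_p)$, and let $A_p=Y_pY_p^*-(\mu_p+\nu_p)I$.

**Corollary 3.** *After centering, the variables $\operatorname{Tr}P_r(A_p;\mu_p\nu_p)$ converge jointly, with all moments, to centered Gaussians. The limiting covariance of those indexed by $(p,r)$ and $(q,r')$ is*

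$$
\mathbf 1_{r=r'}\,\frac{2r}\beta\,\bigl(c(t_p,t_q)^2\mu_{pq}\nu_{pq}\bigr)^r .
$$

*Proof.* Apply Theorem 2 to $W_p=\begin{pmatrix}0&Y_p\\Y_p^*&0\end{pmatrix}$, extended by zeros. The matrix $\mathbb EW_p^2$ equals $\nu_pI$ on $R_p$ and $\mu_pI$ on $C_p$. Taking a Schur complement,

$$
\det(I-uW_p+u^2\mathbb EW_p^2)=(1+\mu_pu^2)^{|C_p|-|R_p|}\det\bigl(I-u^2A_p+\mu_p\nu_pu^4I\bigr).
$$

So $\operatorname{Tr}P_r(A_p;\mu_p\nu_p)$ differs from $r\,[u^{2r}]\Lambda_p$ by a constant.

Only cycles in the complete bipartite graph on $R_p\cap R_q$ and $C_p\cap C_q$ contribute to (3). If its sides have sizes $n$ and $n'$, it has no odd cycles, $nn'$ edges, and $(n)_r(n')_r/(2r)$ polygons of length $2r\ge4$, where $(n)_r$ is the falling factorial. With the weights from the table,

$$
\sigma_{2r}(p,q)=\frac2{\beta r}\bigl(c(t_p,t_q)^2\mu_{pq}\nu_{pq}\bigr)^r .
$$

Multiplying by $r^2$ gives the claim. ∎
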